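\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bs}{\mathbf{s}}

\title{Tight Bounds for Almost Proportional and Pareto Optimal\\ Allocations of Indivisible Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible chores to $n$ agents with positive additive costs and possibly unequal shares. An allocation that is weighted proportional up to any item (WPROPX) always exists, but it cannot always be chosen Pareto optimal (PO). We determine how far WPROPX must be relaxed to become compatible with PO: the optimal approximation ratio is $\Theta(\log n)$. In particular, no constant factor suffices. For equal shares, in contrast, a PO and $2$-approximate PROPX allocation always exists.

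Both results follow from bounds in terms of one parameter of the sorted shares, $\Lambda=1/\max_k(k\,s_k)$. The ratio is at most $2\Lambda$ for every share vector, and at least $\Lambda/26$ whenever no single share is too large. The upper bound comes from a polynomial-time algorithm whose output keeps the guarantee under every Pareto improvement. The lower bound uses at most $10n$ chores, on whose ranking the agents agree except for one chore per agent.
\end{abstract}

\section{Introduction}

Proportionality asks that no agent bear more than her share of the total cost of the chores. When chores are indivisible this may be impossible, and a natural substitute is \emph{proportionality up to any item} (PROPX): the bound must hold once any one chore is taken out of the agent's bundle. PROPX allocations of chores always exist \cite{Moulin19}. Li, Li and Wu \cite{LLW22} showed how to compute them in polynomial time even for unequal shares, in which case the notion is called WPROPX. They closed their paper by asking whether it can be combined with Pareto optimality (PO). The question matters because an allocation that is not PO invites the agents to trade away from it, and the trade may destroy its fairness.

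The answers obtained since then are mostly negative. Aziz, Li, Moulin, Wu and Zhu \cite{ALMWZ24} showed that PROPX conflicts with PO when zero costs are allowed. They also showed that it conflicts with \emph{fractional} Pareto optimality even for positive costs, so market equilibria cannot be used directly. Aziz and Li \cite{AL26} recently showed that WPROPX and PO conflict for positive costs, already with two agents.

These counterexamples concern exact WPROPX. They leave open whether a slight relaxation restores compatibility or whether the two goals are far apart. On the positive side, giving every chore to the agent with the largest share is PO and $n$-approximate WPROPX. To our knowledge, no substantially better guarantee has been published for general positive costs, even with equal shares. This paper closes the gap up to a constant factor.

\subsection{Main Results}

Let the shares be $s_1\ge\dots\ge s_n>0$, with sum $1$. Let $\rho(\bs)$ be the best ratio for WPROPX that can be guaranteed together with PO under these shares, and put
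\[
\Lambda(\bs)=\frac{1}{\max_{k}\,k\,s_k}.
\]
This parameter equals $1$ for equal shares and never exceeds $1+\ln n$.

Our first result is positive. It is proved in Theorems \ref{thm:equal} and \ref{thm:upper}.

\medskip
\noindent{\bf Result 1} (Upper Bound){\bf.}
\emph{Every instance has an allocation that is PO and $2\Lambda(\bs)$-WPROPX. For equal shares, it is PO and $2$-PROPX. Moreover, one can compute in polynomial time an allocation that has this fairness guarantee and keeps it under every Pareto improvement.}

\medskip
The obstacle is an agent who holds a single costly chore. She satisfies WPROPX automatically, but a Pareto improvement may hand her a slightly cheaper chore together with a tiny one, and then she can violate it badly. Our algorithm gives an agent a costly chore only if that chore is too costly for every agent who holds several chores. This confines the costly chores to their holders in any later trade.

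Our second and main result shows that the dependence on $\Lambda$ cannot be avoided. It is proved in Theorem \ref{thm:lower} and Corollary \ref{cor:tight}.

\medskip
\noindent{\bf Result 2} (Matching Lower Bound){\bf.}
\emph{For every share vector with $s_1\le n^{-2/3}/(1+\ln n)$,}
\[
\Lambda(\bs)/26\ \le\ \rho(\bs)\ \le\ 2\Lambda(\bs).
\]
\emph{The worst-case ratio is $\Theta(\log n)$ for $n$ agents, $\Theta(d)$ for $d$ distinct shares, and $\Theta(1+\log\kappa)$ when the shares differ by a factor of at most $\kappa$.}

\medskip
The lower bound does not come from scarcity, since the instance has exact WPROPX allocations. What we show is that every approximately fair allocation admits a Pareto improvement. The improvement breaks one large chore into unit chores through a cascade of exchanges, in the way a banknote is changed into coins.

\subsection{Other Related Works}

Fairness up to \emph{one} item is compatible with efficiency at no loss. Weighted proportionality up to one item can be achieved with fractional Pareto optimality \cite{AMS20}, and so can weighted envy-freeness up to one chore \cite{Mahara26}. Result 2 shows that replacing ``one item'' by ``any item'' costs a logarithmic factor. Exact PROPX and PO are compatible for two agents with equal shares, and for positive lexicographic or bi-valued costs \cite{ALMWZ24}.

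For the stronger notion of envy-freeness up to any item (EFX), exact allocations of additive chores need not exist \cite{HT26}, while $2$-approximate ones do \cite{GM25}. For goods, Mahabadi, Ramakrishnan and Tarnawski \cite{MRT26} give positive additive valuations under which PO rules out $\alpha$-EFX for $\alpha>2/3$.

Several of our ingredients have earlier sources. The algorithm uses the standard round-robin bound and removes sets that violate Hall's condition, as in work on envy-free matchings \cite{AS22}. Its bound of ``an average load plus one affordable chore'' parallels that of Lenstra, Shmoys and Tardos \cite{LST90}. The cycle argument in Lemma \ref{lem:robust} follows the one used by Aziz and Li \cite{AL26} for instances with at most $n$ chores. Giving each agent a private cheap chore is also a device from their counterexample.

\section{Model and Solution Concepts}

There is a set $N=\{1,\dots,n\}$ of agents and a finite set $M$ of chores. Agent $i$ has a share $s_i$ and an additive cost function $c_i$, where $s_1\ge\dots\ge s_n>0$ and $\sum_i s_i=1$. We assume $c_i(e)>0$ for all $i$ and $e$, except in Corollary \ref{cor:zero}. An allocation $\bX=(X_1,\dots,X_n)$ is a partition of $M$ into possibly empty bundles.

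\begin{definition}[WPROPX]
For $\alpha\ge1$, an allocation $\bX$ is \emph{$\alpha$-WPROPX} if
\[
c_i(X_i\setminus\{e\})\le\alpha\, s_i\, c_i(M)\qquad\text{for all } i\in N \text{ and } e\in X_i .
\]
When all shares equal $1/n$, we call it \emph{$\alpha$-PROPX}.
\end{definition}

\begin{definition}[PO]
An allocation $\bY$ is a \emph{weak improvement} of $\bX$ if $c_i(Y_i)\le c_i(X_i)$ for all $i$. It is a \emph{Pareto improvement} if, in addition, one of these inequalities is strict. An allocation is \emph{Pareto optimal} (PO) if it has no Pareto improvement.
\end{definition}

Every allocation has a weak improvement that is PO: among its weak improvements, take one of minimum total cost. We write $\rho(\bs)$ for the infimum of all $\alpha\ge1$ such that every instance with shares $\bs$ has an allocation that is both $\alpha$-WPROPX and PO.

By the definition of $\Lambda=\Lambda(\bs)$,
\begin{equation}\label{eq:share}
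s_k\le\frac{1}{\Lambda k}\qquad\text{for all }k\in N.
\end{equation}

\begin{lemma}\label{lem:Lambda}
If the shares take $d$ distinct values, then
\[
1\le\Lambda\le\min\{\,d,\ 1+\ln n,\ 1+\ln(s_1/s_n)\,\}.
\]
\end{lemma}

\begin{proof}
Since $ks_k\le s_1+\dots+s_k\le1$, we have $\Lambda\ge1$. Summing \eqref{eq:share} over $k$ gives $\Lambda\le1+\ln n$.

Some group of agents with a common share has total share at least $1/d$. If $k$ is the last agent of that group, then $ks_k\ge1/d$, so $\Lambda\le d$.

Finally, \eqref{eq:share} and $n\Lambda s_1\ge1$ give
\[
1=\sum_k s_k\le\int_0^n\min\Big\{s_1,\frac1{\Lambda x}\Big\}\,dx=\frac{1+\ln(n\Lambda s_1)}{\Lambda}.
\]
Applying \eqref{eq:share} with $k=n$ gives $n\Lambda\le1/s_n$, and the last bound follows.
\end{proof}

\section{Unweighted Agents}\label{sec:equal}

We begin with equal shares and prove a statement stronger than the existence of a PO and $2$-PROPX allocation.

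\begin{theorem}\label{thm:equal}
There is a polynomial-time algorithm that computes an allocation $\bX$ with the following property. For every weak improvement $\bY$ of $\bX$ and every agent $i$,
\[
|Y_i|\le1\qquad\text{or}\qquad c_i(Y_i)\le\frac{2}{n}\,c_i(M).
\]
In particular, an allocation that is PO and $2$-PROPX always exists.
\end{theorem}

We may assume $M\ne\emptyset$. Throughout this section the costs are scaled so that $c_i(M)=n$ for all $i$.

\subsection{The Algorithm}

The algorithm partitions the agents into \emph{active} agents $B$, \emph{reserved} agents $S$ and \emph{frozen} agents $F$. Each reserved agent $i$ holds one chore $\mu(i)$, and a set $Q$ of chores is put aside for the frozen agents. The remaining chores are $R=M\setminus(\mu(S)\cup Q)$. Initially $B=N$ and $R=M$. The following invariants are maintained.

\begin{itemize}
\item[(I1)] For each $i\in S$, the chore $\mu(i)$ costs at most $2$ to $i$ and more than $1$ to every agent in $B$.
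\item[(I2)] $|Q|=|F|$, and each chore in $Q$ costs more than $2$ to every agent in $B\cup S$.
\item[(I3)] $B\ne\emptyset$.
\end{itemize}

By (I1) and (I2), exactly $n-|B|$ chores lie outside $R$, and each costs more than $1$ to every active agent. Hence
\begin{equation}\label{eq:rest}
c_i(R)\le|B|\qquad\text{for all }i\in B.
\end{equation}

\paragraph{Algorithm 1 (Reserve-and-Freeze).} Repeat the following steps.

\begin{enumerate}
\item \emph{Try to finish.} The agents of $B$ tentatively divide $R$ by round-robin, each picking her cheapest available chore at her turn. Let $E$ consist of the last pick of every agent who picked. Join $i\in B$ to $e\in E$ if $c_i(e)\le1$, and compute a maximum matching.

If the matching covers $E$, output the following allocation and stop. Each agent in $B$ gets all her picks except the last, together with the chore matched to her, if any. Each $i\in S$ gets $\mu(i)$. The chores of $Q$ go to the agents of $F$ by a perfect matching of minimum total cost.

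\item \emph{Reserve.} Otherwise, discard the tentative division and choose an unmatched chore $e\in E$. Let $A\subseteq B$ be the set of agents reachable from $e$ by alternating paths. Move $A$ to $S$, each agent holding the chore matched to her.

\item \emph{Place $e$.} Form a directed graph in which each chore points to all agents in $B\cup S$ to whom it costs at most $2$, and each $i\in S$ points to $\mu(i)$.
\begin{enumerate}
\item Suppose some $b\in B$ is reachable from $e$, by a simple path $e,i_1,\mu(i_1),\dots,i_p,\mu(i_p),b$ with $p\ge0$. Every agent on the path now holds the chore that precedes her, and $b$ moves to $S$.
\item Otherwise, let $D\subseteq S$ be the set of agents reachable from $e$, and choose any $b\in B$. Move $D\cup\{b\}$ to $F$, and move $\mu(D)\cup\{e\}$ to $Q$.
\end{enumerate}
\end{enumerate}

\subsection{Analysis}

\begin{lemma}\label{lem:inv}
Algorithm 1 maintains (I1)--(I3) and stops within $n$ iterations.
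\end{lemma}

\begin{proof}
The invariants hold initially. Consider an iteration that does not stop in Step 1.

In Step 2, every agent of $A$ is matched, because the matching is maximum. As $e$ is unmatched, $|A|<|E|\le|B|$, so some agent remains active. Neither $e$ nor any chore matched to $A$ has a neighbor outside $A$. These chores therefore cost more than $1$ to all agents who remain active. Thus the invariants hold after Step 2. At that point $e$ is still in $R$, so \eqref{eq:rest} gives $|B|\ge c_i(e)>1$ for any $i\in B$. Hence $|B|\ge2$. Step 3 removes exactly one agent from $B$, which preserves (I3).

In Step 3(a), the set $B\cup S$ is unchanged, and every agent on the path receives a chore that costs her at most $2$. The only new chore in $\mu(S)$ is $e$, which costs more than $1$ to all active agents. So (I1) and (I2) hold.

In Step 3(b), both $F$ and $Q$ grow by $|D|+1$. The chores added to $Q$ are reachable from $e$, so they point only to agents of $D$. They therefore cost more than $2$ to every agent left in $B\cup S$, and again (I1) and (I2) hold.

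Since $B$ shrinks in every such iteration and never becomes empty, the algorithm stops within $n$ iterations.
\end{proof}

From now on, $\bX$ is the output, and $B,S,F,Q,R$ have their final values.

\begin{lemma}\label{lem:load}
Every agent $i\in B\cup S$ has $c_i(X_i)\le2$.
\end{lemma}

\begin{proof}
For $i\in S$ this is (I1). Let $i\in B$, and let $e$ be one of her picks other than the last. Consider the $|B|$ consecutive picks that start with $e$ and end just before her next turn. All of them were available when she chose $e$, so each costs her at least $c_i(e)$. These groups of picks are disjoint for different $e$. Her picks other than the last therefore cost her at most $c_i(R)/|B|$, which is at most $1$ by \eqref{eq:rest}. The chore matched to her adds at most $1$.
\end{proof}

\begin{lemma}\label{lem:robust}
If $\bY$ is a weak improvement of $\bX$, then $|Y_i|=1$ for every $i\in F$.
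\end{lemma}

\begin{proof}
By Lemma \ref{lem:load} and (I2), no agent of $B\cup S$ receives a chore of $Q$ in $\bY$. For $i\in F$, write $X_i=\{q_i\}$, and let $\varphi(i)\in F$ be the agent who receives $q_i$ in $\bY$. Whenever $j=\varphi(i)$,
\begin{equation}\label{eq:cycle}
c_j(q_i)\le c_j(Y_j)\le c_j(q_j).
\end{equation}

Take any cycle of the map $\varphi$. Passing the chores $q_i$ along this cycle gives another perfect matching between $Q$ and $F$, in which by \eqref{eq:cycle} nobody pays more. The original matching has minimum total cost, so \eqref{eq:cycle} holds with equality along the cycle. Costs are positive, and so $Y_{\varphi(i)}=\{q_i\}$ for every $i$ on the cycle.

In particular, an agent on a cycle has only one preimage under $\varphi$, namely her predecessor on that cycle. Every orbit of $\varphi$ reaches a cycle, and none can enter a cycle from outside. Hence all agents of $F$ lie on cycles, and each holds exactly one chore in $\bY$.
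\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Each iteration takes polynomial time, and there are at most $n$ iterations by Lemma \ref{lem:inv}. Let $\bY$ be a weak improvement of $\bX$. Agents in $B\cup S$ have cost at most $2=\frac2n c_i(M)$ by Lemma \ref{lem:load}. Agents in $F$ hold one chore by Lemma \ref{lem:robust}. Thus $\bY$ is $2$-PROPX, and it can be chosen PO.
\end{proof}

\section{Weighted Agents}

For unequal shares, we run Algorithm 1 on a suitable number of the agents with the largest shares. This may look wasteful, but Section \ref{sec:lower} shows that it is optimal up to a constant factor.

\begin{theorem}\label{thm:upper}
For any shares $\bs$, one can compute in polynomial time an allocation all of whose weak improvements are $2\Lambda(\bs)$-WPROPX. Consequently,
\[
\rho(\bs)\le2\Lambda(\bs)\le2(1+\ln n).
\]
\end{theorem}

\begin{proof}
Choose $k$ with $ks_k=1/\Lambda$. Apply Theorem \ref{thm:equal} to the agents $1,\dots,k$ and all the chores, and give nothing to the other agents.

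Let $\bY$ be a weak improvement of the resulting allocation. Since costs are positive, the agents $k+1,\dots,n$ still receive nothing. So $\bY$ is a weak improvement in the $k$-agent instance as well. Each agent $i\le k$ therefore holds at most one chore or satisfies
\[
c_i(Y_i)\le\frac2k\,c_i(M)=2\Lambda s_k\,c_i(M)\le2\Lambda s_i\,c_i(M).
\]
In both cases she satisfies $2\Lambda$-WPROPX. Taking $\bY$ to be PO and applying Lemma \ref{lem:Lambda} completes the proof.
\end{proof}

The bound extends to zero costs under the common convention that only chores of positive cost are removed.

\begin{corollary}\label{cor:zero}
For nonnegative additive costs, there is a PO allocation $\bX$ such that $c_i(X_i\setminus\{e\})\le2\Lambda s_i\,c_i(M)$ for all $i$ and all $e\in X_i$ with $c_i(e)>0$.
\end{corollary}

\begin{proof}
Give each chore that costs zero to some agent to such an agent. Allocate the set $M'$ of remaining chores by a PO and $2\Lambda$-WPROPX allocation of $M'$. The fairness bound holds because $c_i(M')\le c_i(M)$. A Pareto improvement of the whole allocation, restricted to $M'$, would be a Pareto improvement of the allocation of $M'$.
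\end{proof}

\section{The Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\bs$ be any share vector for $n$ agents, and let
\[
\lambda=\min\Big\{\Lambda(\bs),\ \frac{1}{s_1n^{2/3}}\Big\}.
\]
There is an instance with shares $\bs$, positive additive costs and at most $10n$ chores in which no PO allocation is $\alpha$-WPROPX for any $\alpha\le\lambda/26$.
\end{theorem}

Here is the idea. Each chore has a size. Each agent pays the full size of a chore up to a personal threshold, and almost nothing for the size beyond it. The thresholds are so large compared with the shares that an agent who holds a chore beyond her threshold can hold nothing else, and we show that such an agent must exist. She would gain by exchanging her chore for one that is smaller by one unit, plus her private unit chore. This exchange preserves total size, but the other agents can carry it out only if they can make exact change. A counting argument shows that they always can.

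\subsection{The Instance}

Let $K=\lfloor\log_8n\rfloor$, so that $8^K\le n<8^{K+1}$. The \emph{level} of agent $i$ is the largest $t\in\{0,\dots,K\}$ with $i\le n/2^t$. For $0\le t\le K$, the number of agents of level at least $t$ is
\[
A_t=\lfloor n/2^t\rfloor .
\]

Every chore $e$ has an integer size $\sigma(e)\in[1,4^K]$. There are three kinds of chores.
\begin{itemize}
\item \emph{Blocks:} for each $\ell=0,\dots,K$, there are $4A_\ell$ blocks of size $4^\ell$.
\item \emph{Rungs:} there is one rung of each size $1,2,\dots,4^K-1$.
\item \emph{Tokens:} for each agent $i$, there is a token $z_i$ of size $1$.
\end{itemize}
There are at most $8n$ blocks, at most $n$ rungs and exactly $n$ tokens, so $|M|\le10n$.

Let $\eta=4^{-K}/10$, and define
\[
f_t(\sigma)=\min\{\sigma,4^t\}+\eta\cdot\max\{\sigma-4^t,0\}.
\]
An agent $i$ of level $t$ has costs
\[
c_i(z_i)=\eta/2,\qquad c_i(e)=f_t(\sigma(e))\quad\text{for }e\ne z_i .
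\]
All costs are positive, and every agent ranks the chores other than her own token by size. We use two properties of these costs.
\begin{itemize}
\item[(P1)] No chore costs any agent more than its size.
\item[(P2)] A chore of size at most $4^t$ costs an agent of level $t$ exactly its size, unless it is her own token.
\end{itemize}

\begin{lemma}\label{lem:small}
Every agent $i$ of level $t$ satisfies $s_i\,c_i(M)<26\cdot4^t/\lambda$.
\end{lemma}

\begin{proof}
We first bound $\sum_{e}\min\{\sigma(e),4^t\}$, one kind of chore at a time.
\begin{itemize}
\item Blocks with $\ell\le t$ contribute at most $\sum_{\ell\le t}4(n/2^\ell)4^\ell=8n2^t-4n$.
\item Blocks with $\ell>t$ contribute at most $\sum_{\ell>t}4(n/2^\ell)4^t\le4n2^t$.
\item Rungs contribute at most $4^K4^t\le8^K2^t\le n2^t$.
\item Tokens contribute $n$.
\end{itemize}
The terms involving $\eta$ add at most $|M|\,\eta\,4^K\le n$. Altogether $c_i(M)<13n2^t$.

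Next we bound the share. If $t<K$, then $i>n/2^{t+1}$, and \eqref{eq:share} gives $s_i<2^{t+1}/(\lambda n)$. If $t=K$, then
\[
s_i\le s_1\le\frac{n^{1/3}}{\lambda n}<\frac{2^{K+1}}{\lambda n}.
\]
So $s_i<2^{t+1}/(\lambda n)$ in both cases. Multiplying the two bounds proves the lemma.
\end{proof}

\subsection{Every Fair Allocation Has a Pareto Improvement}

Fix $\alpha\le\lambda/26$ and an $\alpha$-WPROPX allocation $\bX$. Call a chore \emph{oversized} if its size exceeds $4^t$, where $t$ is the level of the agent who holds it in $\bX$.

\begin{lemma}\label{lem:alone}
Some chore is oversized, and the holder of an oversized chore holds no other chore.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small}, an agent $i$ of level $t$ has $\alpha s_ic_i(M)<4^t$. If she holds a chore that costs her at least $4^t$, then she holds nothing else, since removing another chore would leave a cost of at least $4^t$. An oversized chore is not a token and costs its holder at least $4^t$. This proves the second claim.

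Suppose no chore is oversized. Then the $4A_K$ blocks of size $4^K$ are all held by the $A_K\ge1$ agents of level $K$. One of these agents holds two such blocks, each costing her $4^K$. This contradicts the previous paragraph.
\end{proof}

Let $x$ be an oversized chore of minimum size, let $q=\sigma(x)$, and let $h$ be its holder. Then $X_h=\{x\}$ and $2\le q\le4^K$. Let $r\in\{0,\dots,K-1\}$ be the integer with
\[
4^r<q\le4^{r+1}.
\]
No chore of size less than $q$ is oversized. By (P2), we obtain the following.
\begin{itemize}
\item[(P3)] Every block or rung of size less than $q$ costs its holder exactly its size.
\end{itemize}

An \emph{$\ell$-packet} is a set of four blocks of size $4^\ell$ that have the same holder in $\bX$.

\begin{lemma}\label{lem:packets}
For each $\ell=0,\dots,r$, there are at least $4^{r-\ell}$ pairwise disjoint $\ell$-packets.
\end{lemma}

\begin{proof}
Since $4^\ell<q$, no block of size $4^\ell$ is oversized. So all $4A_\ell$ of these blocks are held by the $A_\ell$ agents of level at least $\ell$. Group each agent's blocks of this size into packets, leaving at most three over. This gives at least $(4A_\ell-3A_\ell)/4=A_\ell/4$ packets. Since $n\ge8^K$, we have $A_\ell\ge2^{3K-\ell}\ge4^{K-\ell}$. Hence $A_\ell/4\ge4^{K-1-\ell}\ge4^{r-\ell}$.
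\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We construct a Pareto improvement of $\bX$. For each $\ell=0,\dots,r$, select exactly $4^{r-\ell}$ disjoint $\ell$-packets. Let $a$ be the holder of the single selected $r$-packet. Let $y$ be the rung of size $q-1$, let $b$ be the holder of $y$, and let $g$ be the holder of the token $z_h$.

Because $X_h=\{x\}$, agent $h$ differs from $a$, $b$, $g$ and all holders of selected packets. Those other agents need not be distinct from one another. Make the following exchanges.

\begin{enumerate}
\item Agent $h$ gives up $x$ and receives $y$ and $z_h$.
\item Agent $a$ gives up the selected $r$-packet and receives $x$.
\item For $\ell=r-1,\dots,0$, the selected $(\ell+1)$-packets contain $4^{r-\ell}$ blocks of size $4^{\ell+1}$. This is exactly the number of selected $\ell$-packets. For each selected $\ell$-packet, its holder gives it up and receives one of these blocks.
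\item The selected $0$-packets contain $4^{r+1}$ blocks of size $1$. Of these, agent $a$ receives $4^{r+1}-q$, agent $b$ receives $q-1$ in place of $y$, and agent $g$ receives one in place of $z_h$.
\end{enumerate}

Every chore that is given up is received by exactly one agent, so the result is an allocation.

Consider an agent other than $h$. In each of her roles, she receives the same total size as she gives up:
\begin{itemize}
\item for the $r$-packet, she gives up $4^{r+1}$ and receives $q+(4^{r+1}-q)$;
\item for an $\ell$-packet with $\ell<r$, she gives up and receives $4^{\ell+1}$;
\item for $y$, she gives up and receives $q-1$;
\item for $z_h$, she gives up and receives $1$.
\end{itemize}
Each chore she gives up costs her exactly its size. For the blocks and for $y$ this is (P3), and for $z_h$ it follows from (P2) and $g\ne h$. By (P1), each chore she receives costs her at most its size. So her cost does not increase.

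Finally, let $t$ be the level of $h$. Since $x$ is oversized, $q-1\ge4^t$, and therefore $f_t(q)=f_t(q-1)+\eta$. The new cost of $h$ is
\[
f_t(q-1)+\eta/2<f_t(q)=c_h(X_h).
\]
Thus $\bX$ is not PO.
\end{proof}

\subsection{Tight Bounds}

\begin{corollary}\label{cor:tight}\leavevmode
\begin{enumerate}
\item If $s_1\le n^{-2/3}/(1+\ln n)$, then $\Lambda(\bs)/26\le\rho(\bs)\le2\Lambda(\bs)$.
\item For every $n$, the supremum of $\rho(\bs)$ over share vectors for $n$ agents lies between $(\ln n)/78$ and $2(1+\ln n)$.
\item For every $d$, the supremum of $\rho(\bs)$ over share vectors with $d$ distinct values lies between $d/52$ and $2d$.
\item The supremum of $\rho(\bs)$ over share vectors with $s_1/s_n\le\kappa$ is $\Theta(1+\log\kappa)$.
\end{enumerate}
\end{corollary}

\begin{proof}
All upper bounds follow from Theorem \ref{thm:upper} and Lemma \ref{lem:Lambda}. For the lower bounds we apply Theorem \ref{thm:lower}.

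(1) We have $1/(s_1n^{2/3})\ge1+\ln n\ge\Lambda$, so $\lambda=\Lambda$.

(2) Let $Z=\sum_{i=1}^n1/\max\{i,n^{2/3}\}$, and take $s_i=1/(Z\max\{i,n^{2/3}\})$. Then $ks_k\le1/Z$ for all $k$, and $s_1n^{2/3}=1/Z$. Hence
\[
\lambda\ge Z\ge\int_{n^{2/3}}^{n}\frac{dx}{x}=\frac{\ln n}{3}.
\]

(3) For $j=0,\dots,d-1$, take $2^j4^d$ agents, each with share $1/(d\,2^j4^d)$. An agent $k$ in group $j$ has $k<2^{j+1}4^d$, so $ks_k<2/d$. Also $n<8^d$, so $s_1n^{2/3}<1/d$. Hence $\lambda\ge d/2$.

(4) The shares in (3) satisfy $s_1/s_n=2^{d-1}$. Use them with $d=1+\lfloor\log_2\kappa\rfloor$.
\end{proof}

\section{Conclusion}

We have answered the efficiency question of Li, Li and Wu \cite{LLW22} in quantitative form. Pareto optimality costs at most a factor of $2$ in PROPX when shares are equal, and a factor of $\Theta(\log n)$ in the worst case when they are not. As long as no agent's share is too large, the loss is determined up to a constant by the parameter $\Lambda(\bs)$.

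Several questions are not settled here. We do not determine the best constant for equal shares, the leading constant of the logarithm, or the ratio for share vectors with a few very large shares. Our algorithm finds an allocation whose Pareto improvements are all approximately fair, but it does not find a PO allocation in polynomial time. Finally, our results do not improve the factor $2$ known for EFX \cite{GM25}, and they do not decide whether a constant approximation of EFX is compatible with PO for equal shares.

\end{document}
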